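\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\nr}{nr}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Zp}{\mathbb Z_p}\newcommand{\bA}{\mathbb A}
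\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\co}{\mathrm{co}}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}

\title{The central sheaf of smooth mod-$p$ representations of $\GL_2(\Qp)$ and $\SL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $\cC$ be the category of smooth $p$-power torsion representations of $\GL_2(\Qp)$ with a fixed central character. This category localises over a chain $X$ of projective lines, and the centres of its localisations form a sheaf of rings $\cZ$ on $X$. We prove that $(X,\cZ)$ is a noetherian formal scheme with reduced subscheme $X$, as expected by Dotto, Emerton and Gee. Its completed local rings are the centres of the blocks, which for odd $p$ are Galois pseudodeformation rings. We show that Bernstein's finiteness theorem holds over exactly those open subsets of $X$ that contain no supersingular point. For odd $p$ we also determine the central sheaf of $\SL_2(\Qp)$ introduced by Ardakov and Schneider.
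\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a $p$-adic reductive group. Bernstein \cite{Ber} identified the centre of the category of smooth complex representations of $G$ with the ring of functions on an algebraic variety. Over each connected component of this variety, the category consists of the modules over an algebra which is finite over its centre. With coefficients of characteristic $p$ this picture seems to collapse: by \cite{AS23} and \cite{Dot}, the centre of the category sees nothing but the centre of $G$.

Emerton proposed an explanation in the case of $\GL_2(\Qp)$. The Bernstein variety should still exist, but it should be projective, so that its functions appear only locally, as centres of quotient categories. Ardakov and Schneider \cite{AS24} gave this idea a general form. They showed that in any Grothendieck category the centres of the quotients by stable localising subcategories form a sheaf, called the \emph{central sheaf}.

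For $p\geq5$ the space on which this sheaf lives has been found, by Dotto, Emerton and Gee \cite{DEG1} for $\GL_2(\Qp)$ and by Ardakov and Schneider \cite{AS} for $\SL_2(\Qp)$. In both cases it consists of chains of projective lines. The sheaf itself was left undetermined. In \cite{DEG1} \S1.3 the expectation is stated that it is the structure sheaf of a formal scheme which thickens the chain. We prove this here, for every prime $p$.

\subsection{Main results}\label{sec:main}
Let $\cO$ be the ring of integers in a finite extension of $\Qp$, with uniformiser $\varpi$ and residue field $k$. Our coefficient ring $\Lambda$ is either $\cO$ or $k$. Let $G=\GL_2(\Qp)$ and fix a continuous character $\zeta:\Qp^\times\to\cO^\times$. Let $\cC$ be the category of smooth $G$-representations on $\varpi$-power torsion $\Lambda$-modules with central character $\zeta$.

The locally finite objects of $\cC$ decompose into blocks $\cC_x$. These are indexed by the closed points $x$ of a chain $X$ of projective lines over $k$, whose definition is recalled in \S\ref{sec:curve}. Each $x$ also corresponds to a semisimple two-dimensional mod-$p$ representation $\bar\rho_x$ of $\Gal_{\Qp}$. For an open subset $U\subseteq X$, let $\cL_U$ be the localising subcategory of those objects which have no irreducible subquotient in $\cC_x$ for any $x\in U$. Writing $Z(-)$ for the centre, we set
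\[
\cC_U:=\cC/\cL_U,\qquad \cZ(U):=Z(\cC_U),\qquad Z_x:=Z(\cC_x).
\]

\begin{theorem}[Cor.\ \ref{cor:stable}, Thm.\ \ref{thm:formal}]\label{thm:A}
Let $p$ be any prime.
\begin{itemize}
\item[a)] The subcategories $\cL_U$ are stable, and $\wh X:=(|X|,\cZ)$ is a noetherian formal scheme over $\Spf\Lambda$ whose reduced subscheme is $X$.
\item[b)] For every closed point $x$, the completed local ring of $\wh X$ at $x$ is $Z_x$.
\end{itemize}
\end{theorem}

If $\Lambda=\cO$ and $p$ is odd, then $Z_x$ is the fixed determinant pseudodeformation ring of $\bar\rho_x$ (\cite{Pas13}, \cite{PT} Thm.\ 1.4, \cite{BIP} Cor.\ 5.11). So smooth representation theory glues all of these local rings into a single connected formal scheme, of relative dimension three over $\cO$.

Our second result is the analogue of Bernstein's finiteness theorem. Let $X^\circ\subset X$ be the complement of the finitely many supersingular points, and let $\cI\subset\cZ$ be the ideal of $X$.

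\begin{theorem}[Thm.\ \ref{thm:finite}]\label{thm:B}
Let $U\subseteq X$ be open. If $U\subseteq X^\circ$, then $\cC_U$ is equivalent to the category of $\cI(U)$-power torsion modules over a finite $\cZ(U)$-algebra. If $U\not\subseteq X^\circ$, then some noetherian object of $\cC_U$ has an endomorphism which is not integral over $\cZ(U)$.
\end{theorem}

In particular, over $X^\circ$ every finitely generated representation becomes admissible over the centre (Cor.\ \ref{cor:adm}). Finally we pass to $\SL_2(\Qp)$. For odd $p$, the group $A$ of quadratic characters of $\Qp^\times$ has order four and acts on $\wh X$ by twisting. Let $\wh X_+$ and $\wh X_-$ be the formal schemes attached to an even and to an odd character $\zeta$.

\begin{theorem}[Thm.\ \ref{thm:SL2}, Remark \ref{rem:AS}]\label{thm:C}
Let $p$ be odd. The central sheaf of the category of smooth representations of $\SL_2(\Qp)$ on $\varpi$-power torsion $\Lambda$-modules is the structure sheaf of the noetherian formal scheme $\wh X_+/A\sqcup\wh X_-/A$. For $p\geq5$ and $\Lambda=k$, its reduced subscheme is the curve $\Xi/\mathcal R$ of \cite{AS}.
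\end{theorem}

\begin{example}
Let $p=13$ and $\Lambda=\cO$. The chains $X_+$ and $X_-$ have $6$ and $7$ lines, and their quotients by $A$ have $3$ and $4$ lines. At a node, the completed local ring of $\wh X_\pm$ is $\cO[[a,b,c]]$, and the curve is cut out by $\varpi=c=ab=0$.
\end{example}

Thm.\ \ref{thm:A} is an algebraisation statement. The rings $Z_x$ are known, but one has to approximate their elements by natural endomorphisms defined on a Zariski neighbourhood of $x$. In \S\ref{sec:generic} we do this at the generic points of $X$. There the category is a module category over a complete ring, and we produce central elements of this ring by taking high $p$-power powers. The supersingular points, treated in \S\ref{sec:ss}, are harder. Completion at such a point kills one of the two families of principal series on each adjacent line, and the relevant $\Ext$-groups are no longer finitely generated. We compare the two sides by counting the vectors fixed by a non-split torus. The local results are glued in \S\ref{sec:glue}.

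Our main input is the description of the blocks by Pa\v{s}k\={u}nas \cite{Pas13}, \cite{Pas14}, \cite{Pas16} and Pa\v{s}k\={u}nas and Tung \cite{PT}. The idea of studying $\cC$ by completing at closed points and gluing comes from \cite{DEG1}. For $p\geq5$, a Morita-theoretic approach over a dense open subset of $X$ is sketched in \cite{EGH} \S7, and \cite{DEG2} embeds the derived category of $\cC$ into sheaves on the stack of \'etale $(\varphi,\Gamma)$-modules. We use neither result. There is a further expectation in \cite{DEG1} \S1.4, that $\wh X$ is a moduli space for this stack. We do not prove that statement.

\section{Basic facts about the category $\cC$}

We keep the notation of \S\ref{sec:main}. Let $K=\GL_2(\Zp)$, let $Z_G$ be the centre of $G$, let $B$ be the upper triangular Borel subgroup and $I\subset K$ the corresponding pro-$p$ Iwahori subgroup. Put $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. Let $\omega$ be the character $a\mapsto a|a|\bmod p$ of $\Qp^\times$, and let $\nr_\lambda$ be the unramified character sending $p$ to $\lambda$. We use local class field theory to regard such characters as Galois characters. ``Almost all'' means ``all but finitely many''.

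\subsection{Compact inductions}
A \emph{Serre weight} is an irreducible $KZ_G$-representation with central character $\zeta$. It has the form $\sigma_{r,s}=\Sym^rk^2\otimes\det^s$ with $0\le r\le p-1$. Let $\Sigma$ be the set of Serre weights with $r\geq1$, and put $W_\sigma:=\ind_{KZ_G}^G\sigma$. For $1\le r\le p-2$ put $\sigma_{r,s}^\star:=\sigma_{p-1-r,r+s}$.

The following facts hold for all $p$. They are due to Barthel and Livn\'e \cite{BL} and Breuil \cite{Bre}; see \cite{DEG1} \S2.1 for the passage to fields which are not algebraically closed.

\begin{proposition}\label{prop:BL}
Let $\sigma=\sigma_{r,s}$.
\begin{itemize}
\item[a)] $\End(W_\sigma)=k[T]$, and $W_\sigma$ is free over $k[T]$. Every non-zero subrepresentation contains $fW_\sigma$ for some $0\ne f\in k[T]$, and $W_\sigma/f$ is admissible of finite length. If $r=0$, then $W_\sigma$ embeds into $W_{\sigma_{p-1,s}}$.
\item[b)] If $\sigma\in\Sigma$, then $W_\sigma[1/T]\cong\Ind_B^G(\chi_1\otimes\chi_2\omega^{-1})$ for the $k[T^{\pm1}]$-valued characters
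$\chi_1=\nr_{\zeta(p)/T}\omega^s$ and $\chi_2=\nr_T\omega^{r+s+1}$.
\item[c)] $W_\sigma/T$ is absolutely irreducible and supersingular. If $v$ spans $\sigma^I$, then $v,\Pi v$ is a basis of $(W_\sigma/T)^I$. For distinct $\sigma,\sigma'\in\Sigma$ we have $W_\sigma/T\cong W_{\sigma'}/T$ if and only if $\sigma'=\sigma^\star$.
\item[d)] For distinct $\sigma,\sigma'\in\Sigma$ and $f\neq0$ we have $\Hom(W_\sigma,W_\sigma/f)=k[T]/f$ and $\Hom(W_{\sigma'},W_\sigma)=0$.
\end{itemize}
\end{proposition}

By a), each $W_\sigma$ is noetherian. Any finitely generated object of $\cC$ is a quotient of $\ind_{KZ_G}^G\tau$ for some finite $\tau$. Hence $\cC$ is locally noetherian. We denote its subcategory of locally finite objects by $\cC_0$.

\subsection{The curve $X$}\label{sec:curve}
For $\sigma=\sigma_{r,s}\in\Sigma$ put $\bA_\sigma:=\Spec k[T]$. Define $\sigma^\co:=\sigma_{r',r+s+1}\in\Sigma$, where $r'\equiv-r-2\bmod p-1$. Interchanging $\chi_1$ and $\chi_2$ replaces $(\sigma,T)$ by $(\sigma^\co,\zeta(p)/T)$.

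\begin{definition}
If $\sigma\ne\sigma^\co$, let $C_\sigma=C_{\sigma^\co}$ be the projective line obtained by gluing $\bA_\sigma$ and $\bA_{\sigma^\co}$ along $T\mapsto\zeta(p)/T$. If $\sigma=\sigma^\co$, let $C_\sigma$ be a projective line, and map $\bA_\sigma$ to it by $T\mapsto T+\zeta(p)/T$. The curve $X$ is obtained from these lines by identifying the images of $0\in\bA_\sigma$ and $0\in\bA_{\sigma^\star}$ to an ordinary double point, whenever $\sigma^\star$ is defined.
\end{definition}

For $p\geq5$ this is the curve of \cite{DEG1}. For $p=3$ it has one or two components, and for $p=2$ it is a single line. Let $\nu_\sigma:\bA_\sigma\to X$ be the natural map. The points $\nu_\sigma(0)$ are called \emph{supersingular}, and their complement $X^\circ$ is a smooth affine curve. If $C$ is a component of $X$, then
\[
\coprod_{C_\sigma=C}(\bA_\sigma\setminus\{0\})\longrightarrow C^\circ:=C\cap X^\circ
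\]
is finite flat of degree two. On function fields it gives an \'etale quadratic algebra $F'=\prod_{C_\sigma=C}k(T)$ over $F=k(C)$. This algebra is split at the supersingular points of $C$.

For a closed point $y\in\bA_\sigma$ we write $f_y\in k[T]$ for its equation, $\wh\cO_y$ for its completed local ring and $\kappa_y=\Frac\wh\cO_y$. A \emph{branch} is a pair $(x,C)$ consisting of a component $C$ and a closed point $x\in C$. When a branch is fixed, $\kappa$ denotes the completion of $F$ at $x$.

\subsection{Blocks}
For a closed point $x$, let $\cC_x\subset\cC_0$ consist of the objects all of whose irreducible subquotients occur in some $W_\sigma/f_y$ with $\nu_\sigma(y)=x$. Let $J_x$ be an injective hull in $\cC_x$ of the direct sum of its simple objects. Put $E_x:=\End(J_x)$, so that $Z_x=Z(E_x)$.

If $x\in X^\circ$, then $\bar\rho_x$ is the specialisation of $\chi_1\oplus\chi_2$; otherwise $\bar\rho_x$ is irreducible. We call $x$ \emph{good} if $x\in X^\circ$ and $\chi_1\chi_2^{-1}\notin\{1,\omega^{\pm1}\}$ at $x$. Almost all closed points are good. Let $R_x$ be the complete local $\Lambda$-algebra with residue field $k(x)$ which classifies the pseudodeformations of $\bar\rho_x$ with determinant $\zeta\varepsilon$, where $\varepsilon$ is the cyclotomic character. It is noetherian, and is topologically generated by traces.

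\begin{theorem}\label{thm:blocks}
We have $\cC_0=\prod_x\cC_x$. For each closed point $x$, the ring $Z_x$ is local and the following hold.
\begin{itemize}
\item[a)] There is a natural map $R_x\to Z_x$, and $E_x$ is a finite $R_x$-module.
\item[b)] Let $\Lambda=\cO$. Colmez's functor $\mathbf V$ is an $R_x$-linear equivalence from the finite length objects of $\cC_x$, modulo those on which $\SL_2(\Qp)$ acts trivially, to the finite length modules over a quotient $A_x$ of the universal Cayley--Hamilton algebra of $\Gal_{\Qp}$ over $R_x$. If $T\nmid f$, then $\mathbf V(W_\sigma/f)$ is the $k[T]/f$-valued character $\chi_2$.
\item[c)] If $x$ is good, then $Z_x=R_x$ is formally smooth over $\Lambda$ of relative dimension three. After an unramified extension of $\Lambda$, the algebra $E_x$ becomes the order
$\left(\begin{smallmatrix}R_x&R_x\\cR_x&R_x\end{smallmatrix}\right)$, where $c\neq0$ generates the reducibility ideal.
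\item[d)] If $x$ is supersingular, then $E_x=Z_x=R_x$ is a normal domain of dimension $\dim\Lambda+3$.
\end{itemize}
\end{theorem}

\begin{proof}
All of these objects commute with finite unramified extensions of $\cO$, so we may assume that the simple objects of $\cC_x$ are absolutely simple. Passing from $\cO$ to $k$ replaces $E_x$ and $R_x$ by their reductions modulo $\varpi$. The decomposition into blocks is the main result of \cite{Pas14}. For a) and b) see \cite{PT} Thms.\ 1.2--1.4 and \S1.1, and \cite{Col} \S IV.4 for the value of $\mathbf V$ on principal series. The rings $E_x$ in c) and d) are computed in \cite{Pas13} for $p\geq5$, and in \cite{Pas16} and \cite{Pas17} for the remaining primes. In c), $R_x$ is the deformation ring of a non-split extension of $\chi_2$ by $\chi_1$, and is unobstructed. In d), it is the deformation ring of $\bar\rho_x$ with fixed determinant. This ring and its reduction are normal domains of the stated dimension by \cite{BIP}.
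\end{proof}

\subsection{Completions}
Recall that $\Ext^i(V,-)$ commutes with filtered colimits if $V$ is noetherian (\cite{AS} \S3.7).

\begin{lemma}\label{lem:extfin}
Let $V$ be noetherian and let $i\geq0$. Then $\Ext^i(V,M)$ is finite for $M$ of finite length, and $\Ext^i(V,W_\sigma[1/T])$ is finitely generated over $k[T^{\pm1}]$ for $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
We can resolve $V$ by representations $\ind_{KZ_G}^G\tau$ with $\tau$ finite, so we may assume that $V$ is one of these. Then $\Ext^i(V,-)=\Ext^i_{KZ_G}(\tau,-)$, computed with fixed central character. This is finite on admissible representations, because $\Lambda[[K]]$ is noetherian. Now $M$ is admissible. By Prop.\ \ref{prop:BL}.b, the restriction of $W_\sigma[1/T]$ to $KZ_G$ is the tensor product of an admissible representation with $k[T^{\pm1}]$.
\end{proof}

\begin{lemma}\label{lem:C0}
The subcategory $\cC_0$ is stable. In particular $J_x$ is injective in $\cC$.
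\end{lemma}

\begin{proof}
Let $V$ be noetherian and suppose that its largest subobject $M$ of finite length is essential. If $V\neq M$, then $V/M$ receives a non-zero map from some $W_\sigma$, and this map is injective by Prop.\ \ref{prop:BL}.a. The resulting class in the finite group $\Ext^1(W_\sigma,M)$ is killed by some $f\ne0$. So $fW_\sigma$ lifts to a subobject of $V$ meeting $M$ trivially, a contradiction.
\end{proof}

For noetherian $V$ we define the \emph{completion} of $V$ at $x$ to be the Pontryagin dual
\[
V_x:=\Hom(V,J_x)^\vee .
\]
This is an exact functor to right $E_x$-modules. It identifies the finite length objects of $\cC_x$ with the $E_x$-modules of finite length. We have $V\in\cL_U$ if and only if $V_x=0$ for all closed points $x\in U$. For a closed point $y\in\bA_\sigma$ over $x$ put
\[
W_y:=\varprojlim_j\,(W_\sigma/f_y^j)_x,\qquad W_y^\circ:=W_y\otimes_{\wh\cO_y}\kappa_y .
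\]

\begin{lemma}\label{lem:compl}
Let $V$ be noetherian and let $\sigma\in\Sigma$.
\begin{itemize}
\item[a)] $V_x$ is finitely generated, and $\Ext^i(V,M)=\Ext^i_{E_x}(V_x,M_x)$ for $M\in\cC_x$ of finite length.
\item[b)] Subobjects of finite colength in $V$ correspond bijectively to families of submodules of finite colength in the $V_x$, almost all of which are equal to $V_x$.
\item[c)] $(W_\sigma)_x=\bigoplus_{\nu_\sigma(y)=x}W_y$, and $W_y$ is finite free over $\End_{E_x}(W_y)=\wh\cO_y$.
\item[d)] If $0\ne y\in\bA_\sigma$ lies over $x$, then there is an isomorphism of $\delta$-functors in $V$
\[
\Ext^i(V,W_\sigma[1/T])\otimes_{k[T]}\wh\cO_y\cong\Ext^i_{E_x}(V_x,W_y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) The module $V_x$ is the inverse limit of the $M_x$, where $M$ runs through the finite length quotients of $V$ in $\cC_x$. Its cosocle is finite by Lemma \ref{lem:extfin}, so it is finitely generated. Next, $M$ has a resolution by finite sums of summands of $J_x$. This is an injective resolution in $\cC$, and it corresponds to a resolution of $M_x$ by finite sums of summands of the injective module $E_x^\vee$. Now use $\Hom(V,J_x)=\Hom_{E_x}(V_x,E_x^\vee)$.

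b) This follows from a) for $i=0$ and the decomposition into blocks.

c) This follows from a) and Prop.\ \ref{prop:BL}.a,d.

d) Write $H^i=\Ext^i(V,W_\sigma[1/T])$ and $f=f_y$. There are exact sequences
\[
0\to H^i/f^j\to\Ext^i(V,W_\sigma/f^j)\to H^{i+1}[f^j]\to0 .
\]
As $H^{i+1}$ is finitely generated, the terms on the right form a pro-zero system. Pass to the limit over $j$ and apply a).
\end{proof}

\subsection{The action of $Z_x$ on compact inductions}

\begin{proposition}\label{prop:ordsimple}
Let $x\in X^\circ$ be a closed point, and let $y$ run through the points of $\coprod_\sigma\bA_\sigma$ over $x$.
\begin{itemize}
\item[a)] $R_x$ acts on the $W_y$ through a surjection $R_x\to\wh\cO_{X,x}$.
\item[b)] Let $\fp$ be its kernel. The $W_y^\circ$ are pairwise non-isomorphic simple modules over $(E_x)_\fp$, and there are no others.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\Lambda=\cO$.

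a) By Lemma \ref{lem:compl}.c and Thm.\ \ref{thm:blocks}.b, the trace of $g\in\Gal_{\Qp}$ acts on $W_y$ as $\chi_1(g)+\chi_2(g)$. If $\sigma\ne\sigma^\co$, then $\chi_1$ and $\chi_2$ differ on inertia, so linear combinations of these traces give $T$ and $T^{-1}$. If $\sigma=\sigma^\co$, then the traces topologically generate the same ring as $T+\zeta(p)/T$. In both cases we obtain $\wh\cO_{X,x}$.

b) Let $e\in E_x$ be the idempotent belonging to the infinite dimensional simple objects. By Thm.\ \ref{thm:blocks}.b, the $R_x$-algebra $eE_xe$ is Morita equivalent to $A_x$. The $k$-linear representations in $\cC$ which are trivial on $\SL_2(\Qp)$ are the modules over a finite dimensional algebra, since $G/Z_G\SL_2(\Qp)$ is finite. Hence a finitely generated $E_x/\varpi$-module killed by $e$ has finite length. It follows that no simple $(E_x)_\fp$-module is killed by $e$, so $(E_x)_\fp$ is Morita equivalent to $(A_x)_\fp$.

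Under this equivalence $W_y^\circ$ becomes $\kappa_y$ with $\Gal_{\Qp}$ acting by $\chi_2$. These characters define a surjection from $A_x\otimes_{R_x}\kappa$ onto the quadratic $\kappa$-algebra $\prod_y\kappa_y$, compatible with traces and determinants. By the Cayley--Hamilton identity every element of its kernel has square zero. So the kernel is the radical.
\end{proof}

\begin{proposition}\label{prop:ssbranch}
Let $x=\nu_\sigma(0)$ be supersingular. Then $(W_\sigma)_x\cong Z_x/\fp_\sigma$ for a prime ideal $\fp_\sigma$ with $Z_x/\fp_\sigma=k[[T]]$. The intersection $\fa_x$ of the one or two primes obtained in this way satisfies $Z_x/\fa_x=\wh\cO_{X,x}$.
\end{proposition}

\begin{proof}
The module $(W_\sigma)_x$ is cyclic over the commutative ring $E_x=Z_x$, with endomorphism ring $k[[T]]$. This gives the first assertion. It remains to show that $\fp_\sigma+\fp_{\sigma^\star}$ is maximal if $\sigma^\star$ is defined. Otherwise we would have $W_\sigma/T^2\cong W_{\sigma^\star}/T^2$.

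By Prop.\ \ref{prop:BL}.c, the space $(W_\sigma/T^2)^I$ has the basis $v,Tv,\Pi v,T\Pi v$. The diagonal matrices in $K$ act on $v$ and $\Pi v$ by distinct characters $\psi$ and $\psi'$. Put $\theta=\sum_{j=0}^{p-1}\left(\begin{smallmatrix}j&1\\1&0\end{smallmatrix}\right)$. Since $1\le r\le p-2$, we have $\theta v=0$, while $\theta\Pi v$ is a non-zero multiple of $Tv$. So $\theta$ kills the $\psi$-eigenspace but not the $\psi'$-eigenspace. For $\sigma^\star$ the roles of $\psi$ and $\psi'$ are exchanged. Hence the two representations are not isomorphic.
\end{proof}

\section{The generic points}\label{sec:generic}

\subsection{The category $\cC/\cC_0$}\label{sec:D}
Put $\cD:=\cC/\cC_0$. Let $V\mapsto V_\eta$ be the quotient functor and $\cS$ its right adjoint. By Prop.\ \ref{prop:BL}, noetherian objects acquire finite length in $\cD$. The simple objects of $\cD$ are the $(W_\sigma)_\eta$ for $\sigma\in\Sigma$. They are pairwise non-isomorphic, with endomorphism field $k(T)$. Put $\wt W_\sigma:=W_\sigma\otimes_{k[T]}k(T)$.

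\begin{lemma}\label{lem:D}
Let $\sigma\in\Sigma$.
\begin{itemize}
\item[a)] If $M$ is a direct sum of copies of $\wt W_\sigma$, then $\cS(M_\eta)=M$ and $R^i\cS(M_\eta)=0$ for $i>0$.
\item[b)] For noetherian $V$ we have $\Ext^i_\cD(V_\eta,(W_\sigma)_\eta)=\Ext^i(V,W_\sigma[1/T])\otimes_{k[T]}k(T)$.
\item[c)] $\cD=\prod_C\cD_C$, where $C$ runs through the components of $X$ and the simple objects of $\cD_C$ are the $(W_\sigma)_\eta$ with $C_\sigma=C$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $V_x=0$ for some closed point $x\in C_\sigma^\circ$. Then $\Ext^i(V,\wt W_\sigma)=0$ for all $i$, by Lemmas \ref{lem:extfin} and \ref{lem:compl}.d. This applies to every simple $V$. Hence no term of the minimal injective resolution of $M$ has a simple subobject. These terms are therefore $\cC_0$-closed and remain injective in $\cD$ (\cite{Gab} III \S3). This proves a) and b). The same vanishing applies to $V=W_{\sigma'}$ with $C_{\sigma'}\ne C_\sigma$, which gives c).
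\end{proof}

We write $V_C$ for the component of $V_\eta$ in $\cD_C$. An object of $\cC$, or a module over $E_x$ or $Z_x$, will be called \emph{torsion-free} if it has no non-zero subobject of finite length.

\begin{lemma}\label{lem:tf}
A torsion-free noetherian object has a finite filtration whose subquotients embed into representations $W_\sigma$ with $\sigma\in\Sigma$, and all its completions are torsion-free. For any noetherian $V$, almost all $V_x$ are torsion-free.
\end{lemma}

\begin{proof}
Take the preimage of a composition series in $\cD$. Each subquotient embeds into some $\cS((W_\sigma)_\eta)=\wt W_\sigma$. Being finitely generated, it embeds into $W_\sigma$. Now use Lemma \ref{lem:compl}.c. For the last assertion, note that an object of finite length has only finitely many non-zero completions.
\end{proof}

\begin{corollary}\label{cor:stable}
The subcategory $\cL_U$ is stable for every open $U\subseteq X$.
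\end{corollary}

\begin{proof}
Let $V$ be a noetherian essential extension of $V'\in\cL_U$. Let $V_1\subseteq V$ be the preimage of $\bigoplus_{C\cap U\ne\emptyset}V_C$. Then $V_1\cap V'$ has finite length and is essential in $V_1$. By Lemma \ref{lem:C0} and the decomposition into blocks, $V_1$ has finite length and lies in $\cL_U$. Also $V/V_1\in\cL_U$ by Lemma \ref{lem:tf}.
\end{proof}

Fix a component $C$. By Lemmas \ref{lem:extfin} and \ref{lem:D}.b, the group $\Ext^1$ from a finite length object of $\cD_C$ to a simple object is finite dimensional over the endomorphism field of the latter. So we can define objects $P_n$ of finite length as follows. Let $P_1$ be the sum of the simple objects of $\cD_C$, and let $P_{n+1}$ be the universal extension of $P_n$ by a semisimple object. Then $P_n$ is a projective generator for the objects of Loewy length at most $n$. Put
\[
E_n:=\End(P_n),\qquad E:=\varprojlim_nE_n,\qquad S=S_C:=Z(E),
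\]
and let $J$ be the radical of $E$. We have $E/J=F'$. We identify $\cD_C$ with the category of discrete right $E$-modules (\cite{Gab} IV \S4). Its centre is $S$.

\subsection{Comparison with the points of $X^\circ$}

\begin{definition}
A local homomorphism $S\to S'$ of complete noetherian local rings with residue fields $F\subseteq\kappa$ is a \emph{$\kappa$-extension} if it induces an isomorphism $\gr S\otimes_F\kappa\cong\gr S'$ for the filtrations by powers of the maximal ideals.
\end{definition}

A $\kappa$-extension is faithfully flat, by the local criterion for flatness.

\begin{theorem}\label{thm:ord}
\
\begin{itemize}
\item[a)] $S$ is a complete regular local ring of dimension $\dim\Lambda+2$ with residue field $F$. The algebra $E$ is free of rank four over $S$, and $E\otimes_S\Frac S$ is central simple.
\item[b)] Let $x\in C^\circ$ be closed. Then $Z_x$ acts on the $W_y$ through a surjection $Z_x\to\wh\cO_{X,x}$. Let $\fa_x$ be its kernel, and let $\wh Z$ be the completed local ring of $Z_x$ at $\fa_x$. There are a $\kappa$-extension $\iota:S\to\wh Z$ and a $\wh Z$-linear Morita equivalence between $E_x\otimes_{Z_x}\wh Z$ and $E\otimes_S\wh Z$, under which $(V_x)_{\fa_x}$ corresponds to $V_C\otimes_S\wh Z$, naturally in the noetherian object $V$.
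\end{itemize}
\end{theorem}

\begin{proof}
Fix a closed point $x\in C^\circ$, and let $\fp\subset R_x$ be as in Prop.\ \ref{prop:ordsimple}. Let $\wh R$ be the completion of $(R_x)_\fp$. For the moment put $\wh Z:=Z_x\otimes_{R_x}\wh R$. By flatness this is the centre of $E_x\otimes_{R_x}\wh R$. The exact functor $\Psi(V):=(V_x)_\fp$ factors through $\cD_C$, and takes values in the finite length modules over $E_x\otimes_{R_x}\wh R$.

\emph{Step 1: projective objects.} By Lemmas \ref{lem:compl}.d and \ref{lem:D}.b, for $y\in\bA_\sigma$ over $x$ there is an isomorphism of $\delta$-functors
\[
\Ext^i_\cD(V_C,(W_\sigma)_\eta)\otimes_{k(T)}\kappa_y\cong\Ext^i(\Psi V,W_y^\circ).
\]
By Prop.\ \ref{prop:ordsimple}.b the $W_y^\circ$ are all the simple modules, and $\Psi P_1=\bigoplus_yW_y^\circ$. So $\Psi$ takes universal extensions to universal extensions. Let $\wh P$ be a projective cover of $\Psi P_1$. It follows inductively that $\Psi P_n$ is the quotient of $\wh P$ by the $n$-th term of its radical series.

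The ring $\wh E:=\End(\wh P)$ is Morita equivalent to $E_x\otimes_{R_x}\wh R$. It is finite over $\wh R$, with centre $\wh Z$. Let $\wh J$ be its radical and put $\wh E_n=\wh E/\wh J^n$. The functor $\Psi$ gives compatible maps $E_n\to\wh E_n$, and it becomes the functor $-\otimes_E\wh E$. Applying it to the kernel of $P_{i+1}\to P_i$, we find
\begin{equation}\label{eq:gr}
\ker(E_{i+1}\to E_i)\otimes_F\kappa\cong\wh J^i/\wh J^{i+1}\qquad(i\ge0),
\end{equation}
where $E_0=0$. In particular $E_n\to\wh E_n$ is injective.

\emph{Step 2: a central subring of $E_n$.} Choose $t\in\cO(C^\circ)$ with $F=k(t)$. Lift it to $a\in E$ and to $z\in R_x$. In $\wh E_n$ the element $z$ is central, while $a-z$ and $p$ are nilpotent. By the binomial theorem, $a^q=z^q$ in $\wh E_n$ for all large powers $q$ of $p$. Hence $a^q$ is central in $E_n$.

So $u\mapsto a^q$ makes $E_n$ an algebra of finite length over the artinian ring $D:=(\Lambda/\varpi^n)[u]_{(\varpi)}$. Let $g\in\Lambda[u]$ be a monic lift of the minimal polynomial of $t(x)^q$ over $k$. Let $\wh D$ be obtained from the $g$-adic completion of $(\Lambda/\varpi^n)[u]$ by inverting $g$. Then $\wh D$ is faithfully flat over $D$, and it maps to the centre of $\wh E_n$ by $u\mapsto z^q$. We have $F\otimes_D\wh D=\kappa$, because $F$ is purely inseparable over $k(t^q)$. By \eqref{eq:gr} we obtain ring isomorphisms
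\begin{equation}\label{eq:bc}
E_m\otimes_D\wh D\cong\wh E_m\qquad\text{for all }m\le n .
\end{equation}
By flatness, also $Z(E_m)\otimes_D\wh D\cong Z(\wh E_m)$.

\emph{Step 3: the centre.} The ring $\wh Z$ is the kernel of the $\wh R$-linear map $\wh E\to\wh E^{\,l}$ given by the commutators with $l$ module generators of $\wh E$. Fix $m$. By the Artin--Rees lemma, for large $n$ the image of $Z(\wh E_n)$ in $\wh E_m$ equals the image $\wh S_m$ of $\wh Z$. By \eqref{eq:bc} and faithful flatness, the images of $Z(E_n)$ in $E_m$ therefore stabilise, at a subring $S_m$ with
\begin{equation}\label{eq:Sm}
S_m\otimes_D\wh D\cong\wh S_m .
\end{equation}
The transition maps between the $S_m$ are surjective. We have $S=\varprojlim S_m$ and $\wh Z=\varprojlim\wh S_m$, so we get a map $\iota:S\to\wh Z$.

The subring $S_1\subseteq F'$ does not depend on $x$. If $x$ is good, then $\wh Z=\wh R$, so $\wh S_1=\kappa$ and $S_1=F$. Hence $\wh S_1=\kappa$ for every $x$. Thus $S_m$, $\wh S_m$ and $\wh Z$ are local, and \eqref{eq:Sm} shows that $\gr S_m\otimes_F\kappa\cong\gr\wh S_m$. Since $\wh Z$ is noetherian, each graded piece of $\gr\wh S_m$ agrees with that of $\gr\wh Z$ for large $m$. It follows that $S$ is a complete noetherian local ring and that $\iota$ is a $\kappa$-extension.

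Let $\fm$ be the maximal ideal of $S$. By \eqref{eq:bc} and \eqref{eq:Sm} we have $E_m\otimes_{S_m}\wh S_m=\wh E_m$. So $\dim_FE_m/\fm E_m$ is bounded, and $E$ is finite over $S$. The surjection $S_m\otimes_S\wh Z\to\wh S_m$ is bijective, as both sides have the same length. Passing to the limit gives $E\otimes_S\wh Z\cong\wh E$, and hence $\Psi V=V_C\otimes_S\wh Z$.

\emph{Step 4: conclusion.} As $\wh S_1=\kappa$, the image of $Z_x$ in $\prod_y\wh\cO_y$ lies in $\kappa\cap\prod_y\wh\cO_y=\wh\cO_{X,x}$. It equals this ring by Prop.\ \ref{prop:ordsimple}.a. Since $\wh Z$ is local, $\fa_x$ is the only prime of $Z_x$ over $\fp$, and $\wh Z$ is the completion of $Z_x$ at $\fa_x$. This proves b).

Now let $x$ be good. The element $c$ of Thm.\ \ref{thm:blocks}.c lies in $\fp$, so $E_x\otimes\wh R$ is commutative modulo its radical and is therefore isomorphic to $\wh E$. So the properties in a) hold for $\wh Z$ and $\wh E$. They descend along $\iota$.
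\end{proof}

\subsection{Almost all closed points}
Let $x\in C^\circ$ be good. Both $Z_x$ and $Z_x/\fa_x$ are regular, so $\fa_x^n/\fa_x^{n+1}$ is free over $\wh\cO_{X,x}$. Therefore $Z_x/\fa_x^n$ is torsion-free, and we regard it as a subring of $\wh Z/\fa_x^n\wh Z$.

\begin{proposition}\label{prop:ae}
Fix $n\geq1$.
\begin{itemize}
\item[a)] Let $V$ be noetherian with $V_\eta\cong E/\fm^nE$. Then $V_x\cong E_x/\fa_x^nE_x$ for almost all $x\in C^\circ$.
\item[b)] If $s\in S/\fm^n$, then $\iota(s)\in Z_x/\fa_x^n$ for almost all $x\in C^\circ$.
\item[c)] If $s_1,\dots,s_d$ generate $\fm/\fm^n$, then the $\iota(s_i)$ generate $\fa_x/\fa_x^n$ for almost all $x\in C^\circ$.
\end{itemize}
\end{proposition}

\begin{proof}
a) We may assume that $x$ is good and that $V_x$ is torsion-free. By Thm.\ \ref{thm:ord}.b, the modules $V_x$ and $E_x/\fa_x^nE_x$ have isomorphic localisations at $\fa_x$. In particular $\fa_x^n$ kills $V_x$. If $C_\sigma=C$, then $\Hom(V,W_\sigma[1/T])$ is free of rank one over $k[T^{\pm1}]$. By Lemma \ref{lem:extfin}, the module $\Ext^1(V,W_\sigma[1/T])$ has no $f_y$-torsion for almost all $y$. For such $y$, the space $\Hom(V,W_\sigma/f_y)$ has dimension one over $k(y)$.

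So for almost all $x$, each simple module occurs exactly once in the cosocle of $V_x$. This gives a surjection $E_x/\fa_x^nE_x\to V_x$. Comparing lengths, it is bijective after localising at $\fa_x$. Its source is free over $Z_x/\fa_x^n$ and hence torsion-free, so it is bijective.

b) Choose $V$ as in a). The endomorphism $s$ of $V_\eta$ is represented by a morphism from a subobject of $V$ of finite colength to a quotient of $V$ by a subobject of finite length. So $\iota(s)$ preserves $V_x$ for almost all $x$. But $V_x$ is non-zero and free over $Z_x/\fa_x^n$ for almost all $x$.

c) The images of morphisms representing the $s_i$ give a subobject $V'\subseteq V$ with $V'_x=\sum_i\iota(s_i)V_x$ for almost all $x$. By Lemma \ref{lem:tf}, the module $V_x/V'_x$ is torsion-free for almost all $x$. Then so is the quotient of $Z_x/\fa_x^n$ by the $\iota(s_i)$. The ideal generated by the $\iota(s_i)$ has the same localisation as $\fa_x/\fa_x^n$, and both ideals have torsion-free quotient. So they are equal.
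\end{proof}

\section{The supersingular points}\label{sec:ss}

\subsection{Vectors fixed by a non-split torus}
Let $\Delta\subset K$ be the unit group of the unramified quadratic extension of $\Qp$. Then $\Delta/\Zp^\times$ acts simply transitively on $\mathbb P^1(\Qp)$. Choose an open pro-$p$ subgroup $\Gamma\subset\Delta$ containing $1+p\Zp$, such that $\bar\Gamma:=\Gamma/(1+p\Zp)$ is isomorphic to $\Zp$. Put $d:=[\Delta:\Zp^\times\Gamma]$. The group $\Gamma$ acts through $\bar\Gamma$ on every $k$-linear object of $\cC$.

Restrictions to $\Delta$ are studied in depth in \cite{CW}. We need only the following estimate, whose proof uses the decomposition of $W_\sigma$ into spheres from \cite{Bre}.

\begin{lemma}\label{lem:torus}
\
\begin{itemize}
\item[a)] Let $\kappa$ be a field containing $k$. Suppose that $M\in\cC$ is $\kappa$-linear and is a successive extension of $l$ principal series representations over $\kappa$. Then $\dim_\kappa M^\Gamma=ld$.
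\item[b)] For $\sigma\in\Sigma$ we have $\dim_k(W_\sigma/T)^\Gamma\le2d$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $G=B\Delta$ and $B\cap\Delta=\Zp^\times$, a principal series restricts to $C^\infty(\bar\Gamma,\kappa)^d$. This is acyclic for $\bar\Gamma$.

b) Think of $W_\sigma$ as a direct sum of copies $\sigma_v$ of $\sigma$, indexed by the vertices $v$ of the tree. Let $W(n)$ be the sum over the vertices at distance $n$ from the vertex fixed by $K$. For adjacent vertices $v$ and $w$, the component $\sigma_w\to\sigma_v$ of $T$ has as its image a line $\ell_{v,w}$. This is the line fixed by the pro-$p$ Iwahori subgroup of the edge joining $v$ and $w$. In $\Sym^r$ these lines are spanned by the $r$-th powers of the $p+1$ linear forms over $\mathbb F_p$. As $r\le p-1$, any $p$ of them span $\sigma_v$.

Therefore $W(n)$ is spanned by the lines $\ell_{v,w}$ with $v$ at distance $n$ and $w$ at distance $n+1$. This has two consequences. First, $W(n)\subseteq TW(n+1)+W(n+2)$, so $W_\sigma/T$ is the increasing union of the images of $W(n)\oplus W(n+1)$. Second, $W(n)$ is generated by one vector under $\Delta$, because $\Delta$ is transitive on the vertices at distance $n+1$.

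So $W_\sigma/T$ is an increasing union of finite modules over $k[[\bar\Gamma]]\cong k[[Y]]$, each generated by $2d$ elements. The kernel of $Y$ on such a module has dimension at most $2d$.
\end{proof}

\subsection{Comparison with the generic point}
Fix $\sigma\in\Sigma$ and put $x=\nu_\sigma(0)$, $C=C_\sigma$ and $\fp=\fp_\sigma$. Then $\kappa=k((T))$. Let $\wh Z$ be the completed local ring of $Z_x$ at $\fp$, and put $\Psi(V):=(V_x)_\fp$. By Prop.\ \ref{prop:ssbranch} we have $\Psi W_\sigma=\kappa$, while $\Psi W_{\sigma'}=0$ for every other $\sigma'\in\Sigma$. So $\Psi$ factors through $\cD_C$. We keep the rings $E$ and $S$ of \S\ref{sec:D}.

\begin{theorem}\label{thm:ss}
There is a $\kappa$-extension $\iota:S\to\wh Z$ such that each $s\in S$ acts on each $\Psi V$ as $\iota(s)$. No non-zero element of $\wh Z$ kills all the $\Psi V$.
\end{theorem}

\begin{proof}
\emph{Step 1: completing $S$.} Choose a uniformiser $t$ of $C$ at $x$ with $F=k(t)$. Lift it to $a\in S$ and to $z\in Z_x$. Put $\Lambda((u))=\Lambda[[u]][1/u]$, and use $u\mapsto a$ to define
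\[
\wh S:=\varprojlim_n\;S/\fm^n\otimes_{\Lambda[u]}\Lambda((u)).
\]
Then $S\to\wh S$ is a $\kappa$-extension. On $\Psi V$ the elements $a$ and $z$ commute, and $a-z$ is nilpotent because it kills $\Psi W_\sigma$. So $a^q=z^q$ on $\Psi V$ for all large powers $q$ of $p$. We let $\Lambda((u^q))$ act through $u^q\mapsto z^q$. Since $\Lambda((u))=\Lambda[u]\otimes_{\Lambda[u^q]}\Lambda((u^q))$, this extends the action of $S$ on $\Psi V$ to an action of $\wh S$. The action is independent of $q$, is natural in $V$, and commutes with $\wh Z$.

\emph{Step 2: a map $\wh Z\to\wh S$.} Put $\wh E:=E\otimes_S\wh S$. Its semisimple quotient is $F'\otimes_F\kappa=\kappa\times\kappa$. Let $e\in\wh E$ be an idempotent lifting the factor which belongs to the point $0\in\bA_\sigma$. By Thm.\ \ref{thm:ord}.a, $\wh E$ is free over $\wh S$ and is generically a quaternion algebra. It follows that $e\wh Ee=\wh S$ and that $\wh Ee$ is free of rank two over $\wh S$.

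Put $N:=\varprojlim\Psi(E/\fm^nE)$. This is a left $\wh E$-module with a commuting action of $\wh Z$, and $\Psi V=V_C\otimes_EN$. As $N/JN=\Psi W_\sigma=\kappa$, there is a surjection $\wh Ee\to N$. The functors $-\otimes_E\wh Ee$ and $-\otimes_EN$ are exact on modules of finite length, and their values on simple modules have the same length. So $\wh Ee\cong N$. The action of $\wh Z$ on $N$ is thus given by a homomorphism
\[
\delta:\wh Z\longrightarrow\End_{\wh E}(\wh Ee)=\wh S .
\]
Its effect on $N/JN$ shows that it is local and induces the identity on the residue field $\kappa$.

\emph{Step 3: $\delta$ is surjective.} Suppose not. As both rings are complete, $\wh S/\delta(\fp)\wh S$ is then a local $\kappa$-algebra different from $\kappa$. Choose a quotient $S'$ of it of dimension two over $\kappa$, and put
\[
N':=N\otimes_{\wh S}S',\qquad M:=\Hom_\kappa(N',\kappa).
\]
Then $M$ is a right $\wh E$-module of dimension four over $\kappa$. We regard it as a $\kappa$-linear object of $\cD_C$. Its four composition factors are modules over $F'\otimes_F\kappa$. So they are the images in $\cD$ of representations $W_{\sigma'}\otimes_{k[T]}\kappa$, for suitable embeddings $k(T)\to\kappa$. By Lemma \ref{lem:D}.a and Prop.\ \ref{prop:BL}.b, the representation $\cS M$ is a successive extension of four principal series over $\kappa$. Lemma \ref{lem:torus}.a gives
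\begin{equation}\label{eq:4d}
\dim_\kappa(\cS M)^\Gamma=4d .
\end{equation}

On the other hand, let $V$ be noetherian. Then
\[
\Hom(V,\cS M)=\Hom_E(V_C,M)=\Hom_\kappa(V_C\otimes_EN',\kappa).
\]
The space $V_C\otimes_EN'$ is a quotient of $\Psi V$ killed by $\fp$, hence a quotient of $V_x\otimes_{Z_x}\kappa$. As $V_x/\fp V_x$ is finitely generated over $k[[T]]$, we get
\[
\dim_\kappa\Hom(V,\cS M)\le\dim_\kappa(V_x\otimes_{Z_x}\kappa)\le\dim_k(V_x\otimes_{Z_x}k)=\dim_k\Hom(V,W_\sigma/T).
\]
Let $H$ be an open pro-$p$ subgroup of $K$ containing $\Gamma$. Take $V=\ind_{Z_GH}^Gk$, where $Z_G$ acts on $k$ by $\zeta$ and $H$ acts trivially. With Lemma \ref{lem:torus}.b we obtain
\[
\dim_\kappa(\cS M)^H\le\dim_k(W_\sigma/T)^H\le2d .
\]
But $(\cS M)^\Gamma$ is the directed union of the spaces $(\cS M)^H$. This contradicts \eqref{eq:4d}.

\emph{Step 4: $\delta$ is injective.} The ring $Z_x$ is excellent and normal, so $\wh Z$ is a domain. Its dimension is $\dim Z_x-1=\dim\Lambda+2$. This is also the dimension of $\wh S$, by Thm.\ \ref{thm:ord}.a. So $\delta$ is an isomorphism. Let $\iota$ be the composite of $S\to\wh S$ with $\delta^{-1}$. The last assertion holds because $\wh S$ acts faithfully on $N$.
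\end{proof}

\section{The formal scheme}\label{sec:glue}

We now have the following data for every branch $(x,C)$, by Thms.\ \ref{thm:ord} and \ref{thm:ss}. There is a prime ideal of $Z_x$ belonging to $C$, with completed local ring $\wh Z_{x,C}$. Localising $V_x$ at this prime gives an exact functor $\Psi_{x,C}$ on the finite length objects of $\cD_C$. There is a $\kappa$-extension
\[
\iota_{x,C}:S_C\longrightarrow\wh Z_{x,C}
\]
through which $S_C$ acts on the values of $\Psi_{x,C}$, and $\wh Z_{x,C}$ acts faithfully on the family of these values. The ideal $\fa_x$ is the intersection of the one or two primes of $Z_x$ obtained in this way, and $Z_x/\fa_x=\wh\cO_{X,x}$. Every $V_x$ is killed by a power of $\fa_x$.

\subsection{Gluing morphisms}
Let $U\subseteq X$ be open. Below, $C$ runs through the components meeting $U$, and $x$ through the closed points of $U$. The functors $V\mapsto V_C$ and $V\mapsto V_x$ factor through $\cC_U$. The latter are jointly faithful on noetherian objects.

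\begin{lemma}\label{lem:glue}
Let $V$ and $V'$ be noetherian. Morphisms $V\to V'$ in $\cC_U$ correspond bijectively to families of morphisms $f_C:V_C\to V'_C$ and $f_x:V_x\to V'_x$ which induce the same map $\Psi_{x,C}V\to\Psi_{x,C}V'$ for every branch $(x,C)$ with $x\in U$.
\end{lemma}

\begin{proof}
We only have to construct a morphism from such a family. Put $f_C=0$ for the components not meeting $U$. Let $Q'\subseteq V\oplus V'$ be the full preimage of the graph of $(f_C)_C$. The quotient $(V\oplus V')/Q'$ is torsion-free, and so are its completions by Lemma \ref{lem:tf}.

The graph $Q(x)$ of $f_x$ has the same localisations as $Q'_x$ at the minimal primes over $\fa_x$. Hence $Q(x)$ is contained in $Q'_x$ with finite colength. They are equal whenever $V'_x$ is torsion-free, so for almost all $x$. By Lemma \ref{lem:compl}.b there is a subobject $Q\subseteq Q'$ of finite colength with $Q_x=Q(x)$ for all $x\in U$. The projection $Q\to V$ is invertible in $\cC_U$. So $Q$ is the graph of the required morphism.
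\end{proof}

\begin{proposition}\label{prop:adelic}
We have
\[
\cZ(U)=\Big\{\big((s_C),(z_x)\big)\in\prod_CS_C\times\prod_xZ_x\ :\ \iota_{x,C}(s_C)=z_x\text{ in }\wh Z_{x,C}\text{ whenever }x\in C\Big\}.
\]
In particular $\cZ$ is a sheaf.
\end{proposition}

\begin{proof}
Let $z\in\cZ(U)$. It induces an element $s_C$ of the centre of the quotient category $\cD_C$. Objects of $\cC_x$ are $\cL_U$-closed, as $J_x$ is injective and has no non-zero subobject in $\cL_U$. So $z$ also restricts to an element $z_x\in Z_x$. By naturality, $z$ acts on $V_x$ as $z_x$ for every noetherian $V$. Hence the $z_x$ determine $z$. Moreover $\iota_{x,C}(s_C)$ and $z_x$ have the same effect on every $\Psi_{x,C}V$, so they are equal.

Conversely, by Lemma \ref{lem:glue} a compatible family defines an endomorphism of each noetherian object of $\cC_U$. These endomorphisms are natural, as one checks on completions. They extend to all of $\cC_U$ by passing to colimits.
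\end{proof}

\subsection{The infinitesimal neighbourhoods of $X$}

\begin{theorem}\label{thm:formal}
The ringed space $\wh X=(|X|,\cZ)$ is a noetherian formal scheme over $\Spf\Lambda$ with reduced subscheme $X$. For every closed point $x$, the map $\cZ_x\to Z_x$ identifies $Z_x$ with the completed local ring of $\wh X$ at $x$.
\end{theorem}

\begin{proof}
Let $\fm_C$ be the maximal ideal of $S_C$. Define a sheaf $\cZ_n$ by the formula of Prop.\ \ref{prop:adelic}, with $S_C$, $Z_x$ and $\wh Z_{x,C}$ replaced by their quotients modulo $\fm_C^n$, $\fa_x^n$ and $\fa_x^n\wh Z_{x,C}$. Then $\cZ=\varprojlim\cZ_n$ and $\cZ_1=\cO_X$. Put $\cF_n:=\ker(\cZ_{n+1}\to\cZ_n)$ for $n\geq1$.

\emph{The sheaf $\cF_n$ is a coherent $\cO_X$-module with completed stalks $\fa_x^n/\fa_x^{n+1}$.} Its sections are the compatible families of elements of the vector spaces $\fm_C^n/\fm_C^{n+1}$ and of the finitely generated $\wh\cO_{X,x}$-modules $\fa_x^n/\fa_x^{n+1}$. Because $\iota_{x,C}$ is a $\kappa$-extension, we have
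\[
(\fm_C^n/\fm_C^{n+1})\otimes_{k(C)}\kappa\cong(\fa_x^n/\fa_x^{n+1})\otimes_{\wh\cO_{X,x}}\kappa .
\]
The monomials of degree $n$ in a regular system of parameters of $S_C$ form a basis of $\fm_C^n/\fm_C^{n+1}$. By Prop.\ \ref{prop:ae}.b,c they also form a basis of $\fa_x^n/\fa_x^{n+1}$ for almost all $x\in C$. So $\cF_n$ is free on a dense open subset. At each of the finitely many remaining points, it is obtained by gluing in a finitely generated module over the completed local ring. The claim follows by formal gluing (\cite{Sta} Tag 05E5).

\emph{The map $\cZ_{n+1}\to\cZ_n$ is surjective.} Let $((s_C),(z_x))$ be a section of $\cZ_n$ near a closed point $x_0$. Choose lifts $\tilde s_C$ for the components through $x_0$, and a lift $\tilde z$ of $z_{x_0}$. The differences $\iota_{x_0,C}(\tilde s_C)-\tilde z$ form an element of $\prod_{C\ni x_0}(\fm_C^n/\fm_C^{n+1})\otimes\kappa$. In this group the image of $\fa_{x_0}^n/\fa_{x_0}^{n+1}$ is open, and $\prod_C\fm_C^n/\fm_C^{n+1}$ is dense. So we may change the lifts to make all the differences zero. By Prop.\ \ref{prop:ae}.b, we have $\iota_{x,C}(\tilde s_C)\in Z_x/\fa_x^{n+1}$ for all $x\ne x_0$ in a neighbourhood of $x_0$. These elements define the required lift.

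It follows inductively from \cite{EGA} Prop.\ 5.1.9 that $X_n:=(|X|,\cZ_n)$ is a noetherian scheme over $\Lambda/\varpi^n$. The multiplication map $\cF_1^{\otimes n}\to\cF_n$ is surjective, since it is so on completed stalks. Hence the ideal of $X_n$ in $X_{n+1}$ is the $n$-th power of the ideal of $X_1$. By \cite{EGA} Prop.\ 10.6.3 and Cor.\ 10.6.4, $\wh X=\varinjlim X_n$ is a noetherian formal scheme. It has the ideal of definition $\cI=\ker(\cZ\to\cO_X)$, and $\cZ/\cI^n=\cZ_n$.

Finally, the local map $\cZ_{n,x}\to Z_x/\fa_x^n$ becomes an isomorphism after completion, because it does so on $\cO_X$ and on each $\cF_i$. Now pass to the limit over $n$.
\end{proof}

\subsection{Finiteness over the centre}

\begin{theorem}\label{thm:finite}
Let $U\subseteq X$ be open.
\begin{itemize}
\item[a)] Suppose that $U\subseteq X^\circ$. Then there is a $\cZ(U)$-algebra $E_U$, finitely generated as a module, such that $\cC_U$ is $\cZ(U)$-linearly equivalent to the category of right $E_U$-modules in which every element is killed by a power of $\cI(U)$.
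\item[b)] Suppose that $\nu_\sigma(0)\in U$. Then the endomorphism $T$ of $W_{\sigma^\co}$ in $\cC_U$ is not integral over $\cZ(U)$.
\end{itemize}
\end{theorem}

\begin{proof}
b) The ring $\cZ(U)$ acts on $(W_{\sigma^\co})_\eta$ through functions on $C_\sigma$ which are regular at $\nu_\sigma(0)$. But $T$ has a pole at a place above this point.

a) We may assume that $\emptyset\ne U\subseteq C^\circ$. Then $U$ is affine, $\cZ(U)$ is noetherian and $\mathfrak i$-adically complete for $\mathfrak i:=\cI(U)$, and $\cZ(U)/\mathfrak i=\cO(U)$. Every noetherian object of $\cC_U$ is killed by a power of $\mathfrak i$. Let $\cC_{U,n}$ consist of the objects killed by $\mathfrak i^n$.

\emph{Step 1: $\Hom_{\cC_U}(V,V')$ is finitely generated for noetherian $V$ and $V'$.} By Lemmas \ref{lem:extfin} and \ref{lem:tf} we may assume that $V'=W_\sigma$ with $C_\sigma=C$. Let $\nu_\sigma^{-1}(U)=\Spec k[T,1/f]$. A morphism in $\cC_U$ is given by a map $V''\to W_\sigma$ with $V/V''\in\cL_U$. It extends uniquely to a map $V\to\wt W_\sigma$. This lands in $W_\sigma[1/f]$, because $\wt W_\sigma/W_\sigma[1/f]$ has no non-zero subobject in $\cL_U$. By Lemma \ref{lem:extfin}, the module $\Hom(V,W_\sigma[1/f])$ is finitely generated over $k[T,1/f]$, and this ring is finite over $\cO(U)$.

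\emph{Step 2: a candidate for a projective generator.} Let $x\in U$ be closed. We claim that for sufficiently divisible $r$ there is a projective generator $Q$ of the category of $E_x$-modules such that $Q\otimes\wh Z_{x,C}\cong\wh P^{\,r}$, with $\wh P$ as in the proof of Thm.\ \ref{thm:ord}. If $x$ is good we can take $Q=E_x^r$, for any $r$. If there is only one point $y$ over $x$, then $\wh P$ is the only indecomposable projective, and the claim is clear. If there are two, then the two principal series $W_\sigma/f_y$ have no common constituent. So the projective cover of each simple $E_x$-module localises to a power of the projective cover of just one $W_y^\circ$, and we can balance the two multiplicities. This proves the claim. Fix an $r$ which works for all $x$.

Choose a noetherian $V$ with $V_\eta\cong(E/\fm^nE)^r$. By Prop.\ \ref{prop:ae}.a we have $V_x\cong(E_x/\fa_x^nE_x)^r$ for almost all $x\in U$. At each remaining point $x$ there is a map $Q/\fa_x^nQ\to V_x$ with kernel and cokernel of finite length. Adding a large enough quotient of finite length, we embed $Q/\fa_x^nQ$ with finite colength into $(V\oplus M)_x$, for some $M\in\cC_x$ of finite length. Lemma \ref{lem:compl}.b now gives a noetherian $P\in\cC_{U,n}$ such that $P_C$ is projective over $E/\fm^nE$, and $P_x$ is a projective generator over $E_x/\fa_x^nE_x$ for every $x\in U$.

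\emph{Step 3: $P$ is a projective generator of $\cC_{U,n}$.} Let $0\to V'\to V\to P\to0$ be an exact sequence of noetherian objects in $\cC_{U,n}$, and let $x\in U$. There are splittings $f_C$ and $f_x$. By Thm.\ \ref{thm:ord}.b, their difference lies in
\[
\Hom(\Psi_{x,C}P,\Psi_{x,C}V')=\Hom(P_C,V'_C)\otimes_S\wh Z_{x,C}.
\]
This group is the sum of the images of $\Hom(P_C,V'_C)$ and $\Hom(P_x,V'_x)$, by d\'evissage and the density of $F$ in $\kappa$. So we may assume that $f_C$ and $f_x$ are compatible. Since $f_C$ induces maps on almost all completions, Lemma \ref{lem:glue} gives a splitting over a neighbourhood $\{g\ne0\}$ of $x$, with $g\in\cZ(U)$. The category over this neighbourhood is the quotient of $\cC_U$ by its $g$-power torsion objects. Hence $g^j\cdot\mathrm{id}_P$ lifts to $V$ for some $j$.

The ideal of those $h\in\cZ(U)$ for which $h\cdot\mathrm{id}_P$ lifts is therefore contained in no maximal ideal. So the sequence splits, and $P$ is projective. It maps onto every simple object of $\cC_U$, so it is a generator.

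\emph{Step 4: passage to the limit.} Idempotents lift modulo nilpotent ideals. So we can choose noetherian projective generators $P^{(n)}$ of $\cC_{U,n}$ with $P^{(n+1)}/\mathfrak i^n\cong P^{(n)}$. Then $\End(P^{(n+1)})/\mathfrak i^n=\End(P^{(n)})$, and these rings are finite over $\cZ(U)$ by Step 1. Their inverse limit $E_U$ is finite over $\cZ(U)$, and $\cC_{U,n}$ is the category of $E_U/\mathfrak i^n$-modules.
\end{proof}

Let $V^{(U)}\in\cC$ be the localisation of $V$ over $U$, that is, its image under the quotient functor $\cC\to\cC_U$ followed by the right adjoint.

\begin{corollary}\label{cor:adm}
Let $U\subseteq X^\circ$ and let $V$ be finitely generated. Then $(V^{(U)})^H$ is a finitely generated $\cZ(U)$-module for every compact open subgroup $H$ of $G$.
\end{corollary}

\begin{proof}
Let $\varpi^n$ kill $V$. As $\cZ(U)$ is noetherian, we may shrink $H$ so that $\zeta$ is trivial modulo $\varpi^n$ on $Z_G\cap H$. Then $(V^{(U)})^H=\Hom_{\cC_U}(\ind_{Z_GH}^G\Lambda/\varpi^n,V)$, with $Z_G$ acting on $\Lambda/\varpi^n$ by $\zeta$.
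\end{proof}

\section{The central sheaf for $\SL_2(\Qp)$}

\subsection{Descent along quadratic twists}
\textbf{From now on $p$ is odd.} The category of smooth representations of $\SL_2(\Qp)$ on $\varpi$-power torsion $\Lambda$-modules is the product of two subcategories, according to the action of $-1$. Let $\cC'$ be one of them, and choose $\zeta$ of the same parity with $\zeta(p)=1$. We regard $\cC'$ as the category of representations of $G':=Z_G\SL_2(\Qp)$ with central character $\zeta$.

The group $A=\Hom(G/G',\{\pm1\})$ has order four. It acts on $\cC$ by twisting, and hence on $\wh X$. Its action on $X$ is free outside finitely many points. Indeed, if $1\ne a\in A$ fixes $x\in X^\circ$, then $\chi_1\chi_2^{-1}=a$ at $x$, which forces $T^2=\pm1$.

The functors $\Res:\cC\to\cC'$ and $\Ind:\cC'\to\cC$ are exact and adjoint on both sides. We have $\Ind\Res V=\bigoplus_{a\in A}V\otimes a$, and $\Res\Ind V'$ is the sum of the conjugates of $V'$ under $G/G'$. For an $A$-stable open subset $U\subseteq X$, put
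\[
\cL'_U:=\{V'\in\cC':\Ind V'\in\cL_U\},\qquad\cC'_U:=\cC'/\cL'_U .
\]
Both functors respect $\cL_U$ and $\cL'_U$, so they pass to the quotient categories. The subcategory $\cL'_U$ is stable: any $V'\in\cL'_U$ embeds into the restriction of an injective hull of $\Ind V'$, and this is an injective object lying in $\cL'_U$.

\begin{theorem}\label{thm:SL2}
We have $Z(\cC'_U)=\cZ(U)^A$. So the central sheaf of $\cC'$ is the structure sheaf of the noetherian formal scheme $\wh X/A$. Its reduced subscheme is $X/A$. Its completed local ring at the image of a closed point $x$ is the ring of invariants in $Z_x$ of the stabiliser of $x$.
\end{theorem}

\begin{proof}
The group $G/G'$ acts on $Z(\cC'_U)$ by conjugation. Let $z'$ be an eigenvector with character $a\in A$. For $V\in\cC_U$, the $a$-eigenspace of $\End(\Res V)$ is $\Hom(V,V\otimes a)$. So $z'$ gives a natural transformation $V\to V\otimes a$. This determines $z'$, since every $V'$ is a summand of $\Res\Ind V'$.

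Suppose that $a\ne1$. The transformation vanishes on $\cC_x$ whenever $ax\ne x$. So for noetherian $V$ its image has zero completion at almost all points of $U$. If $V=\ind_{KZ_G}^G\tau$ with $\tau$ finite, then all completions of $V\otimes a$ are torsion-free by Lemma \ref{lem:tf}, and the image is zero. These objects generate $\cC_U$, so $z'=0$. We have thus obtained an injection $Z(\cC'_U)\to\cZ(U)$. Its image is $A$-invariant, because $\Res(V\otimes a)=\Res V$.

Conversely let $z\in\cZ(U)^A$. It commutes with the natural isomorphisms $\Ind V'\cong(\Ind V')\otimes a$. Therefore it preserves their common fixed part in $\Res\Ind V'$, which is the summand $V'$. This defines $z'\in Z(\cC'_U)$. The adjunction map $\Ind\Res V\to V$ shows that $z'$ agrees with $z$ on $\Res V$. Hence $Z(\cC'_U)=\cZ(U)^A$.

The remaining assertions follow from Thm.\ \ref{thm:formal}. Indeed $X$ is covered by $A$-stable affine open subsets. As $|A|$ is invertible, the ring $\cZ(U)^A$ is noetherian for such $U$, the ring $\cZ(U)$ is finite over it, and taking invariants commutes with localisation and completion.
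\end{proof}

\begin{remark}\label{rem:AS}
Let $p\geq5$ and $\Lambda=k$. The curve $X_+/A\sqcup X_-/A$ is made from affine lines with coordinates $t_r=T^2$, one for each $1\le r\le p-1$. They are glued along $t_rt_{r'}=1$ for $r+r'\equiv-2\bmod p-1$, and the origins of the lines $r$ and $p-1-r$ are identified. These are the gluing data for $\Xi/\mathcal R$ found in \cite{AS} \S4.5, where the line $r$ is indexed by the character $\mathrm{id}^{-r}$. The centre of the pro-$p$ Iwahori Hecke algebra of $\SL_2(\Qp)$ acts on the pro-$p$ Iwahori invariants of $W_{\sigma_{r,s}}$ through this line, with coordinate $T^2$. So the $\cL'_U$ are the stable localising subcategories constructed in \cite{AS}.
\end{remark}

\end{document}
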